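\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{prob}[theo]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\title[Wasserstein differentiability and dimension drop]{Wasserstein differentiability and dimension drop for iterated function systems}
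\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kloeckner proved that the stationary measure of an iterated function system is differentiable in Wasserstein space at almost every parameter of a perturbation. For continuously differentiable families that contract on average, we give a necessary and sufficient condition for differentiability at any prescribed parameter. A conformal system turns out to be differentiable under all perturbations exactly when its stationary measure has the expected dimension. The family of Bernoulli convolutions is differentiable at $\lambda>\frac12$ if and only if $\dim\mu_\lambda=1$, so that its exceptional set is countable but not empty.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \emph{iterated function system} (IFS) on $\R^d$ consists of maps $\Phi=(\phi_i)_{i\in I}$ and a probability measure $\eta$ on the index set $I$. A probability measure $\mu$ is \emph{stationary} when $\mu=\int(\phi_i)_*\mu\dd\eta(i)$. If the maps contract on average and depend on a parameter $t$, their stationary measures form a curve $(\mu_t)$. The \emph{linear response} problem asks whether this curve has a derivative.

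Optimal transportation gives the question a precise meaning. For $q\in[1,\infty)$, let $\W_q$ be the Wasserstein distance of exponent $q$. We call the curve \emph{$\W_q$-differentiable at $t$} when some vector field $u\in L^q(\mu_t;\R^d)$ satisfies
\begin{equation}\label{e:diff}
\W_q\big(\mu_{t+\eps},(\Id+\eps u)_*\mu_t\big)=o(|\eps|)\qquad\text{as }\eps\to0.
\end{equation}
Kloeckner \cite{Klo} showed that a Lipschitz family of IFS has a Lipschitz curve of stationary measures. From the differentiation theorem of Ambrosio, Gigli and Savar\'e \cite{AGS} he deduced that \eqref{e:diff} holds for almost every $t$ when $q>1$. This argument says nothing about a given parameter, and does not tell whether exceptional parameters occur in a family as regular as the Bernoulli convolutions.

The purpose of this article is to characterize the parameters at which \eqref{e:diff} holds. The general statements appear in the sections where they are proved. We describe them first, and close the introduction with the case of Bernoulli convolutions.

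\subsection{The present results and earlier work}

In a $C^1$ family of IFS, the measures $\mu_t$ are the laws of random points $X^t$ which have a velocity $V^t=\partial_tX^t$. This gives linear response for $C^1$ observables at every parameter. The observation is not new: Fu uses it for Bernoulli convolutions \cite{Fu1} and for pairs of affine maps contracting on average \cite{Fu2}. Alves and Bahsoun \cite{AB} obtain differentiability of Bernoulli convolutions in the dual of $C^3$. Fu \cite{Fu1} also shows that linear response fails for generic H\"older observables when $\dim\mu_\lambda<1$, and leaves convergence in $\W_q$ aside. These results do not decide \eqref{e:diff}. For example, Fu's negative result applies to every $\lambda<\frac12$, where \eqref{e:diff} holds.

The difficulty in \eqref{e:diff} comes from overlaps. Particles at the same place may have different velocities, and one must decide whether their spreading is visible at first order. In Section \ref{s:flat} we attach to any measure $\mu$ on $\R^d$ a field of subspaces $F_\mu(x)$, its \emph{flat directions}. We prove that the spreading is invisible exactly when it takes place in these directions (Theorem \ref{th:criterion}). The spreading $\frac12(\delta_{-\eps}+\delta_\eps)*\mu$ on the line was studied by Aussedat \cite{Aus2}. She characterized the measures for which its effect is maximal, found a singular measure for which its effect is $o(\eps)$, and left open a satisfactory description of the latter class. The idea of encoding a property of measures in a field of subspaces is borrowed from Alberti and Marchese \cite{AM}; see also \cite{Aus1}. The quantity by which we measure flatness is a first-order analogue of Kittle's \emph{detail} \cite{Kit}.

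Section \ref{s:families} turns this into a criterion valid at every parameter of a $C^1$ family contracting on average (Theorem \ref{th:family}). In Section \ref{s:dimension} we prove that a conformal IFS is $\W_q$-differentiable under all perturbations if and only if it has no dimension drop (Theorem \ref{th:drop}). By the recent proof of the exact overlaps conjecture \cite{KK,OAI}, this covers every self-similar measure on the line without exact overlaps.

Unlike \cite{Klo}, we keep $\eta$ fixed and ask for $C^1$ dependence on $t$. Some such assumption is needed for a statement at every parameter, since a Lipschitz change of parameter can create corners.

\subsection{The exceptional parameters of Bernoulli convolutions}

For $\lambda\in(0,1)$, the \emph{Bernoulli convolution} $\mu_\lambda$ is the stationary measure of the two maps
\[\phi_0^\lambda(x)=\lambda x,\qquad \phi_1^\lambda(x)=\lambda x+1-\lambda,\]
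taken with equal probabilities. According to \cite[Corollary 1.1]{Klo}, for almost every $\lambda>\frac12$ this family is $\W_2$-differentiable at $\lambda$ and there is a function $w_\lambda$ such that
\begin{equation}\label{e:density}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=\lambda}\int f\dd\mu_t=\int_0^1f'(x)\,w_\lambda(x)\dd x
\end{equation}
for all $f\in C_c^\infty(\R)$. For almost every $\lambda>1/\sqrt2$, the function $w_\lambda$ moreover lies in every $L^p$ with $p<\infty$. We find the exact range of validity of each of these three assertions.

\begin{theo}\label{th:Bernoulli}
Let $\lambda\in(0,1)$ and $q\in[1,\infty)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The curve $(\mu_t)$ is $\W_q$-differentiable at $\lambda$ if and only if $\lambda\le\frac12$ or $\dim\mu_\lambda=1$.
\item The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu_\lambda$ is absolutely continuous;
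\item some $w_\lambda\in L^1([0,1])$ satisfies \eqref{e:density} for all $f\in C_c^\infty(\R)$;
\item $t\mapsto\int f\dd\mu_t$ is differentiable at $\lambda$ for every Lipschitz function $f$.
\end{enumerate}
When they hold, \eqref{e:density} is valid for all Lipschitz $f$, and the difference quotients converge uniformly over $1$-Lipschitz $f$.
\item In that case, for each $p\in[1,\infty]$, $w_\lambda\in L^p$ if and only if the density of $\mu_\lambda$ is in $L^p$.
\end{enumerate}
\end{theo}

A good deal is known about these conditions. For $\lambda>\frac12$, one has $\dim\mu_\lambda=1$ unless $\lambda$ is a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$. This is due to Hochman \cite{Hoc} for algebraic $\lambda$ and to Varj\'u \cite{Var} for transcendental $\lambda$. The dimension is less than $1$ when $1/\lambda\in(1,2)$ is a Pisot number, by Garsia's entropy inequality \cite{Gar} (see \cite{VarS}). Shmerkin \cite[Theorem 1.3]{Shm} proved that, for all $\lambda\in(\frac12,1)$ outside a set of Hausdorff dimension zero, $\mu_\lambda$ has a density lying in every $L^p$ with $p<\infty$. We therefore obtain the following.

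\begin{coro}
The set of parameters at which $(\mu_t)$ is not $\W_q$-differentiable does not depend on $q$ and is countable. It consists of roots of polynomials with coefficients in $\{-1,0,1\}$, and contains the reciprocal of every Pisot number in $(1,2)$, for instance $(\sqrt5-1)/2$.

For all $\lambda\in(\frac12,1)$ outside a set of Hausdorff dimension zero, \eqref{e:density} holds with $w_\lambda\in\bigcap_{p<\infty}L^p$.
\end{coro}

By the recent preprint \cite{CFMZ}, the exceptional set also contains the reciprocals of the two quartic Salem numbers in $(1,2)$. To list its elements explicitly is the same as to list the Bernoulli convolutions with a dimension drop, an open problem that we do not solve.

\section{Notation and standard tools}\label{s:notation}

Throughout, $q\in[1,\infty)$, and $\W_q(\nu,\nu')$ is the infimum of $(\E|\xi-\xi'|^q)^{1/q}$ over random vectors with $\Law(\xi)=\nu$ and $\Law(\xi')=\nu'$. We say that $\xi$ \emph{is a function of} $X$ when it is almost surely equal to a measurable function of $X$.

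We write $G$ for the standard Gaussian density on $\R^d$ and $G_r=r^{-d}G(\cdot/r)$. The letter $Z$ denotes a random vector of density $G$, independent of all other variables. Since $\|\partial_eG\|_1\le1$ for unit vectors $e$, we have $\|G_r(\cdot-a)-G_r(\cdot-b)\|_1\le|a-b|/r$. Integrating against a coupling gives
\begin{equation}\label{e:smoothing}
\|\nu*G_r-\nu'*G_r\|_1\le\W_1(\nu,\nu')/r .
\end{equation}

If $R,Y$ are random vectors in $L^q$, the laws of $R+sY$ solve the continuity equation with velocity field $\E[Y\mid R+sY=\cdot\,]$. Hence
\begin{equation}\label{e:BB}
\W_q\big(\Law(R),\Law(R+Y)\big)\le\int_0^1\big\|\E[Y\mid R+sY]\big\|_{q}\dd s ,
\end{equation}
by \cite[Theorem 8.3.1]{AGS} when $q>1$ and by Kantorovich duality when $q=1$.

We shall use the Choquet--Deny theorem \cite{CD}: if $\kappa$ is a probability measure on $\R^d$ and a bounded continuous function $\varphi$ satisfies $\varphi(a)=\int\varphi(a+b)\dd\kappa(b)$ for all $a$, then every point of the support of $\kappa$ is a period of $\varphi$.

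A measure $\mu$ is \emph{exact dimensional} if $\log\mu(B(x,r))/\log r$ converges $\mu$-almost everywhere, as $r\to0$, to a constant $\dim\mu$. If in addition $\mu$ has compact support and $X$ has law $\mu$, then \cite{You,FLR}
\begin{equation}\label{e:Young}
H\big(\lfloor X/r\rfloor\big)=\big(\dim\mu+o(1)\big)\log(1/r),
\end{equation}
where $H$ is Shannon entropy and integer parts are taken coordinatewise.

\section{Flat directions and differentiability}\label{s:flat}

In this section $\mu$ is an arbitrary probability measure on $\R^d$.

\subsection{The flat directions of a measure}

For $h\in L^1(\R^d)$, $r>0$ and $a\in\R^d$, put $h_{r,a}(y)=r^{-d}h((y-a)/r)$. For a subset $\mathcal E$ of $L^1(\R^d)$, let $J(\mathcal E)$ be the closed linear span of all the $h_{r,a}$ with $h\in\mathcal E$.

A \emph{kernel} is an element $k\colon x\mapsto k^x$ of the Banach space $\cK=L^1(\mu;L^1(\R^d))$. We set
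\[T_rk=\int(k^x)_{r,x}\dd\mu(x)\in L^1(\R^d),\qquad \cN=\big\{k\in\cK:\ \|T_rk\|_1\to0\text{ as }r\to0\big\}.\]
The next lemma says that membership in $\cN$ can be checked point by point.

\begin{lemm}\label{l:local}
The set $\cN$ is a closed subspace of $\cK$, stable under multiplication by bounded measurable functions of $x$. If $\mathcal E\subset\cN$ is finite and $k\in\cK$ satisfies $k^x\in J(\{\ell^x:\ell\in\mathcal E\})$ for $\mu$-almost every $x$, then $k\in\cN$.
\end{lemm}

\begin{proof}
The operators $T_r$ have norm at most $1$, so $\cN$ is a closed subspace. If $g$ is bounded and continuous, then by dominated convergence
\[\|T_r(gk)-g\,T_rk\|_1\le\iint|g(x)-g(x+rz)|\,|k^x(z)|\dd z\dd\mu(x)\longrightarrow0,\]
so that $g\cN\subset\cN$. A bounded measurable $g$ is the $\mu$-almost everywhere limit of a uniformly bounded sequence of continuous functions, and the inclusion passes to the limit.

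The image under $T_r$ of the kernel $x\mapsto(\ell^x)_{s,a}$ is a translate of $T_{rs}\ell$. This kernel therefore lies in $\cN$ whenever $\ell$ does. Let $p_1,p_2,\ldots\in\cN$ enumerate the rational linear combinations of such kernels with $\ell\in\mathcal E$ and $s,a$ rational. Translations and dilations act continuously on $L^1(\R^d)$, so $\inf_j\|p_j^x-k^x\|_1=0$ for almost every $x$.

Given $\delta>0$, let $A_j$ be the set of those $x$ for which $j$ is the first index with $\|p_j^x-k^x\|_1<\delta$. The kernel $\sum_{j\le n}\one_{A_j}p_j$ belongs to $\cN$. Its distance to $k$ is at most $\delta+\sum_{j>n}\int_{A_j}\|k^x\|_1\dd\mu$, which is less than $2\delta$ for large $n$. Hence $k\in\cN$.
\end{proof}

Call a vector field $u\in L^1(\mu;\R^d)$ \emph{flat} when the kernel $x\mapsto u(x)\cdot\nabla G$ belongs to $\cN$. Explicitly, this means that
\begin{equation}\label{e:flatfield}
r\,\big\|\operatorname{div}\big((u\mu)*G_r\big)\big\|_1\longrightarrow0\qquad\text{as }r\to0.
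\end{equation}

\begin{lemm}\label{l:bundle}
There is a measurable family of linear subspaces $F_\mu(x)\subset\R^d$ such that a field $u\in L^1(\mu;\R^d)$ is flat if and only if $u(x)\in F_\mu(x)$ for $\mu$-almost every $x$.
\end{lemm}

\begin{proof}
The flat fields form a closed subspace of the separable space $L^1(\mu;\R^d)$. Choose a dense sequence $(u_j)$ in this subspace and let $F_\mu(x)$ be the span of the vectors $u_j(x)$. Every flat field is an almost everywhere limit of some of the $u_j$, so it takes its values in $F_\mu$. Conversely, let $u$ take its values in $F_\mu$, and let $A_n$ be the set where $u(x)$ lies in the span of $u_1(x),\dots,u_n(x)$. By Lemma \ref{l:local} the fields $\one_{A_n}u$ are flat, and they converge to $u$.
\end{proof}

This property determines $F_\mu$ up to a null set. We call the measure $\mu$ \emph{flat} when $F_\mu(x)=\R^d$ almost everywhere. Equivalently, all constant fields are flat, that is,
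\[\Delta(r):=r\,\|\nabla(\mu*G_r)\|_1\longrightarrow0\qquad\text{as }r\to0.\]
An absolutely continuous measure is flat, because $g*h_{r,0}\to0$ in $L^1$ whenever $g,h\in L^1$ and $\int h=0$.

\subsection{The differentiability criterion}

\begin{theo}\label{th:criterion}
Let $X,V$ be random vectors of $\R^d$ in $L^q$, let $\mu=\Law(X)$, and let $v(x)=\E[V\mid X=x]$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $V-v(X)\in F_\mu(X)$ almost surely;
\item $\W_q\big(\Law(X+\eps V),(\Id+\eps v)_*\mu\big)=o(|\eps|)$ as $\eps\to0$;
\item for some measurable field $u$, $\W_1\big(\Law(X+\eps V),(\Id+\eps u)_*\mu\big)=o(\eps)$ as $\eps\to0^+$.
\end{enumerate}
\end{theo}

Clearly (b) implies (c). We prove the two other implications separately. The second one follows the duality pattern of Wiener's Tauberian theorem.

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
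Replacing $V$ by $-V$ if necessary, we may assume $\eps>0$. Put $Y=V-v(X)$ and let $\kappa_x$ be the law of $Y$ given $X=x$. For almost every $x$, this measure is centred and carried by $F_\mu(x)$. Fix $\delta>0$ and set
\[R_{s,\eps}=X+\eps\big(v(X)+sY+\delta Z\big),\qquad s\in[0,1].\]
By \eqref{e:BB} and the triangle inequality,
\begin{equation}\label{e:path}
\frac1\eps\W_q\big(\Law(X+\eps V),(\Id+\eps v)_*\mu\big)\le2\delta\|Z\|_q+\int_0^1\big\|\E[Y\mid R_{s,\eps}]\big\|_q\dd s .
\end{equation}

Fix $s$ and consider the vector-valued kernel
\[k^x(z)=\int y\,G_\delta\big(z-v(x)-sy\big)\dd\kappa_x(y).\]
The function $T_\eps k$ is the product of $\E[Y\mid R_{s,\eps}=\cdot\,]$ and the density of $R_{s,\eps}$. Thus $\|\E[Y\mid R_{s,\eps}]\|_1=\|T_\eps k\|_1$. Since $\kappa_x$ is centred,
\[k^x=\int y\,\Big[G_\delta\big(\cdot-v(x)-sy\big)-G_\delta\big(\cdot-v(x)\big)\Big]\dd\kappa_x(y).\]
The bracket equals $-\delta^{-1}\int_0^s(y\cdot\nabla G)_{\delta,\,v(x)+\tau y}\dd\tau$. Each coordinate of $k^x$ therefore lies in $J(\{y\cdot\nabla G:y\in F_\mu(x)\})$.

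The columns of the orthogonal projection onto $F_\mu(x)$ are $d$ flat fields which span $F_\mu(x)$. Lemma \ref{l:local} then shows that each coordinate of $k$ belongs to $\cN$. So $\E[Y\mid R_{s,\eps}]\to0$ in $L^1$ as $\eps\to0$.

The variables $|\E[Y\mid R_{s,\eps}]|^q\le\E[\,|Y|^q\mid R_{s,\eps}]$ are uniformly integrable, so the convergence also holds in $L^q$. The integrand in \eqref{e:path} is bounded by $\|Y\|_q$, hence the integral tends to $0$. Since $\delta$ is arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof that \textup{(c)} implies \textup{(a)}]
Now let $\kappa_x$ be the law of $V-u(X)$ given $X=x$, and let $E_x$ be the linear span of its support. Consider the kernel
\[k^x=\big((\kappa_x-\delta_0)*G\big)\big(\cdot-u(x)\big).\]
We have $T_\eps k=\big(\Law(X+\eps V)-(\Id+\eps u)_*\mu\big)*G_\eps$, so $k\in\cN$ by (c) and \eqref{e:smoothing}.

We claim that $e\cdot\nabla G\in J(\{k^x\})$ for all $e\in E_x$. Let $g\in L^\infty(\R^d)$ annihilate $J(\{k^x\})$, and let $s>0$. Testing $g$ against all the functions $(k^x)_{s,a}$ shows that $\varphi=g*G_s$ satisfies
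\[\varphi(a)=\int\varphi(a+sb)\dd\kappa_x(b)\qquad\text{for all }a\in\R^d.\]
By the Choquet--Deny theorem, $sb$ is a period of $\varphi$ for each $b$ in the support of $\kappa_x$. The Fourier transform of $G_s$ is smooth and has no zero, so convolution with $G_s$ is injective on $L^\infty$. Hence $sb$ is also a period of $g$. As $s$ and $b$ vary, these periods generate the additive group $E_x$. It follows that $\int g\,(e\cdot\nabla G)=0$ for $e\in E_x$, and the Hahn--Banach theorem proves the claim.

The columns of the matrix $\int bb^{\mathsf T}(1+|b|^2)^{-1}\dd\kappa_x(b)$ are bounded measurable fields which span $E_x$. They are flat by the claim and Lemma \ref{l:local}, so $E_x\subset F_\mu(x)$ almost everywhere. Thus $V-u(X)\in F_\mu(X)$ almost surely. Taking the conditional expectation given $X$ yields $v(X)-u(X)\in F_\mu(X)$, and (a) follows by subtraction.
\end{proof}

\begin{rema}
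Take $d=1$ and let $V=\pm1$ be a fair sign independent of $X$. For $\mu$ with a finite $q$-th moment, we find that $\W_q\big(\frac12(\delta_{-\eps}+\delta_\eps)*\mu,\mu\big)=o(\eps)$ if and only if $\Delta(r)\to0$. This describes the class of measures considered at the end of \cite{Aus2}. Proposition \ref{p:flat} below identifies its self-conformal members as those of dimension $1$.
\end{rema}

\section{Linear response at every parameter}\label{s:families}

\begin{defi}\label{d:family}
Let $(I,\eta)$ be a standard probability space, and let $t$ range over an open interval. A \emph{smooth family} of exponent $q$ is a collection of maps $\phi_i^t\colon\R^d\to\R^d$, measurable in $i$ and of class $C^1$ in $(t,x)$, with the following property. There are $\rho<1$ and $B\in L^q(\eta)$ such that, for all $t,x,y,i$,
\begin{gather}
\int|\phi_j^t(x)-\phi_j^t(y)|^q\dd\eta(j)\le\rho\,|x-y|^q,\label{e:H1}\\
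|\phi_i^t(0)|\le B(i),\qquad\|D\phi_i^t(x)\|\le B(i),\qquad|\partial_t\phi_i^t(x)|\le B(i)(1+|x|).\label{e:H2}
\end{gather}
\end{defi}

By \cite[Theorem 3.1]{Klo}, each system $(\Phi^t,\eta)$ of such a family has a unique stationary measure $\mu_t$. We work on the space of sequences $\omega=(\omega_n)_{n\ge0}$, with the probability $\eta^{\otimes\N}$ and the shift $S$. Since $\omega_0$ is independent of $S\omega$, conditions \eqref{e:H1} and \eqref{e:H2} show that
\[\Psi_t\colon\xi\longmapsto\phi^t_{\omega_0}(\xi\circ S)\]
is a contraction of $L^q(\eta^{\otimes\N};\R^d)$ with ratio at most $\rho^{1/q}$. Its fixed point $X^t$ has law $\mu_t$. When $t$ is fixed we drop it from the notation, and write
\[X_n=X\circ S^n,\qquad A_0=\Id,\qquad A_n=D\phi_{\omega_0}(X_1)\cdots D\phi_{\omega_{n-1}}(X_n).\]

\begin{theo}\label{th:family}
Consider a smooth family of exponent $q$ and any parameter $t$. The series
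\begin{equation}\label{e:V}
V=\sum_{n\ge0}A_n\,\partial_t\phi_{\omega_n}(X_{n+1})
\end{equation}
converges in $L^q$. Set $v(x)=\E[V\mid X=x]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $C^1$ function $f$ with bounded gradient, $\frac{\mathrm d}{\mathrm dt}\int f\dd\mu_t=\int\nabla f\cdot v\dd\mu_t$.
\item The curve of stationary measures is $\W_q$-differentiable at $t$ if and only if
\[V-v(X)\in F_{\mu_t}(X)\quad\text{almost surely},\]
and then \eqref{e:diff} holds with $u=v$.
\end{enumerate}
In particular, the curve is $\W_q$-differentiable at every parameter where $\mu_t$ is absolutely continuous.
\end{theo}

\begin{lemm}\label{l:pathwise}
The series \eqref{e:V} converges in $L^q$, and $\|X^{t+\eps}-X-\eps V\|_q=o(|\eps|)$.
\end{lemm}

\begin{proof}
Fatou's lemma and \eqref{e:H1} give $\int|D\phi_i(x)a|^q\dd\eta(i)\le\rho|a|^q$ for all $x,a\in\R^d$. So the linear operator $\Lambda\xi=D\phi_{\omega_0}(X_1)(\xi\circ S)$ has norm at most $\rho^{1/q}$ on $L^q$. The variable $\xi_0=\partial_t\phi_{\omega_0}(X_1)$ is in $L^q$, by \eqref{e:H2} and independence. The series \eqref{e:V} is $\sum_n\Lambda^n\xi_0$, so it converges and its sum satisfies $V=\xi_0+\Lambda V$.

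By this identity and the chain rule,
\[\frac{\Psi_{t+\eps}(X+\eps V)-(X+\eps V)}{\eps}=\frac{\phi_{\omega_0}^{t+\eps}(X_1+\eps V\circ S)-\phi_{\omega_0}^t(X_1)}{\eps}-V\]
tends to $0$ almost surely. Its norm is at most $B(\omega_0)(1+|X_1|+|V\circ S|)+|V|$, which is in $L^q$, so it also tends to $0$ in $L^q$. We conclude by the fixed point estimate
\[\|X^{t+\eps}-\xi\|_q\le(1-\rho^{1/q})^{-1}\|\Psi_{t+\eps}\xi-\xi\|_q,\]
applied to $\xi=X+\eps V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:family}]
By Lemma \ref{l:pathwise}, $\W_q(\mu_{t+\eps},\Law(X+\eps V))=o(|\eps|)$. Point (i) follows by dominated convergence, and point (ii) follows from Theorem \ref{th:criterion}. The last assertion holds because absolutely continuous measures are flat.
\end{proof}

\section{Differentiability and dimension drop}\label{s:dimension}

We now specialize to finitely many contractions, for which the criterion can be made explicit.

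\begin{defi}
An IFS $(\Phi,\eta)$ is \emph{regular} if the following conditions hold.
\begin{itemize}
\item The set $I$ is finite and all the weights $\eta_i$ are positive.
\item The $\phi_i$ are $C^1$ contractions of $\R^d$ with no common fixed point.
\item There is a bounded convex open set $U$ such that each $\phi_i$ maps $\overline U$ injectively into $U$, with invertible differential at each point of $\overline U$.
\end{itemize}
It is \emph{conformal} if, in addition, each $D\phi_i$ is H\"older continuous on $\overline U$ and its values there are multiples of orthogonal matrices.
\end{defi}

No separation condition is imposed. The stationary measure $\mu$ has compact support in $U$. For a conformal IFS, let $\chi=-\sum_i\eta_i\int\log\|D\phi_i\|\dd\mu$ be the Lyapunov exponent. Feng and Hu \cite[Theorem 2.8]{FH} proved that $\mu$ is exact dimensional, of dimension $\big(H(\omega_0\mid X_1)-H(\omega_0\mid X)\big)/\chi$. Since $\omega_0$ is independent of $X_1$, this reads
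\begin{equation}\label{e:FH}
\dim\mu=\frac{H(\eta)-H(\omega_0\mid X)}{\chi}.
\end{equation}
In particular $\dim\mu\le\min(d,H(\eta)/\chi)$. One speaks of a \emph{dimension drop} when the inequality is strict.

A \emph{perturbation} of $(\Phi,\eta)$ is a smooth family of exponent $q$ with $\Phi^0=\Phi$. We call it \emph{differentiable} when its curve of stationary measures is $\W_q$-differentiable at $0$.

\begin{theo}\label{th:drop}
Let $(\Phi,\eta)$ be a regular IFS on $\R^d$, with stationary measure $\mu$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item All its perturbations are differentiable if and only if $\mu$ is flat or $\omega_0$ is a function of $X$.
\item If it is conformal, all its perturbations are differentiable if and only if
\[\dim\mu=\min\big(d,H(\eta)/\chi\big).\]
\item If it is conformal and $d=1$, a given perturbation is differentiable if and only if $\dim\mu=1$ or its velocity $V$ is a function of $X$.
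\end{enumerate}
\end{theo}

A family of similarities has \emph{no exact overlaps} when it generates a semigroup freely. For finitely many contracting similarities of $\R$ without exact overlaps, it was proved in \cite{OAI} and \cite[Theorem 1.1]{KK} that $\dim\mu=\min(1,H(\eta)/\chi)$. Point (ii) thus has the following consequence.

\begin{coro}
Consider finitely many contracting similarities of $\R$, at least two in number, without exact overlaps and with positive weights. Every perturbation of this IFS is differentiable.
\end{coro}

The proof of Theorem \ref{th:drop} rests on a zero--one law and on a comparison between flatness and dimension.

\subsection{A zero--one law}

\begin{lemm}\label{l:01}
For a regular IFS, the set $A=\{x:F_\mu(x)=\R^d\}$ has measure $0$ or $1$.
\end{lemm}

\begin{proof}
Suppose that $\mu(A)>0$. By \eqref{e:flatfield}, the measure $\nu=\mu|_A/\mu(A)$ is flat. Fix $i\in I$, let $\xi$ have law $\nu$, and put $Y=D\phi_i(\xi)^{-1}Z$. Since $\E[Y\mid\xi]=0$, Theorem \ref{th:criterion} gives $\W_1(\Law(\xi+\eps Y),\nu)=o(\eps)$. The map $\phi_i$ is Lipschitz, and $\phi_i(\xi+\eps Y)=\phi_i(\xi)+\eps Z+o(\eps)$ in $L^1$. Therefore
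\[\W_1\big(\Law(\phi_i(\xi)+\eps Z),(\phi_i)_*\nu\big)=o(\eps).\]
By Theorem \ref{th:criterion} again, $Z$ is almost surely a flat direction of $(\phi_i)_*\nu$ at $\phi_i(\xi)$. Since $Z$ is independent of $\xi$ and its law charges no proper subspace, $(\phi_i)_*\nu$ is flat.

By stationarity, $(\phi_i)_*\nu=g\mu$ for a bounded function $g$. For each $e\in\R^d$, the field $ge$ is then flat for $\mu$. Hence $g$ vanishes almost everywhere outside $A$, which means that $\phi_i(x)\in A$ for almost every $x\in A$. Thus $\{X\circ S\in A\}\subset\{X\in A\}$ up to a null set, and the ergodicity of $S$ gives $\mu(A)=1$.
\end{proof}

\subsection{Flatness and full dimension}

\begin{prop}\label{p:flat}
The stationary measure of a conformal IFS on $\R^d$ is flat if and only if it has dimension $d$.
\end{prop}

This follows at once from the next two lemmas. The first uses the known relation between information dimension and Fisher information (see for instance \cite{GS}), and only controls most scales. The second passes from a sequence of scales to all scales; it is close in spirit to \cite[Proposition 5.2]{Hoc}.

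\begin{lemm}\label{l:Fisher}
Let $\mu$ be compactly supported and exact dimensional. If $\Delta(r)\to0$, then $\dim\mu=d$. If $\dim\mu=d$, then $\liminf_{r\to0}\Delta(r)=0$.
\end{lemm}

\begin{proof}
Let $X$ have law $\mu$, and put $m_r=\mu*G_r$ and $\xi_r=\E[Z\mid X+rZ]$. Differentiating $m_r$ gives $\xi_r=-r(\nabla m_r/m_r)(X+rZ)$, so that $\Delta(r)=\E|\xi_r|$. Set $\mathcal I(r)=\E|\xi_r|^2$. We have $\E|\xi_r|^3\le\E|Z|^3$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{e:compare}
\Delta(r)^2\le\mathcal I(r)\le C\,\Delta(r)^{1/2}.
\end{equation}
Let $h$ denote differential entropy. De Bruijn's identity, obtained from the heat equation by integration by parts, states that $r\frac{\mathrm d}{\mathrm dr}h(X+rZ)=\mathcal I(r)$.

Put $Q=\lfloor X/r\rfloor$ and $R=X/r+Z$. The two expressions for their mutual information give
\[h(X+rZ)-d\log r=h(R)=H(Q)+h(R\mid Q)-H(Q\mid R).\]
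The vector $R-Q$ has a second moment bounded independently of $r$. Consequently
\[h(Z)\le h(R\mid Q)\le h(R-Q)\le C,\qquad 0\le H(Q\mid R)\le H(\lfloor R\rfloor-Q)\le C.\]
With \eqref{e:Young} we get $h(X+rZ)=(d-\dim\mu+o(1))\log r$. Hence
\[\lim_{r\to0}\frac1{\log(1/r)}\int_r^1\mathcal I(s)\frac{\mathrm ds}{s}=d-\dim\mu ,\]
and both assertions follow from \eqref{e:compare}.
\end{proof}

\begin{lemm}\label{l:allscales}
For the stationary measure of a conformal IFS, $\liminf_{r\to0}\Delta(r)=0$ implies $\lim_{r\to0}\Delta(r)=0$.
\end{lemm}

\begin{proof}
Fix a smooth function $\zeta$ with compact support in $U$, equal to $1$ on the support of $\mu$. Let $\alpha\in(0,1]$ be a H\"older exponent of the $D\phi_i$. Constants $C$ depend only on these data and on the IFS.

For a word $w=i_1\cdots i_n$, write $\phi_w=\phi_{i_1}\circ\dots\circ\phi_{i_n}$, $\eta_w=\eta_{i_1}\cdots\eta_{i_n}$ and $a_w=\sup_{\overline U}\|D\phi_w\|$. We use bounded distortion in the following form:
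\begin{equation}\label{e:distortion}
a_w\,(D\phi_w)^{-1}\text{ is bounded and $\alpha$-H\"older on $\overline U$, uniformly in $w$.}
\end{equation}
To see this, write $D\phi_i=e^{c_i}O_i$ with $c_i$ real and $O_i$ orthogonal, both $\alpha$-H\"older. The images of two points $x,x'$ under successive maps approach each other geometrically. So the sum of the $c_i$ and the product of the $O_i$ along $w$ each change by at most $C|x-x'|^\alpha$ between $x$ and $x'$.

Fix $s\in(0,1)$, $M\ge1$ and a small $\ell>0$, and let $r<Ms$. Let $\mathcal W$ be the set of words with $a_w\le r/(Ms)$ and having no proper prefix with this property. Then
\begin{equation}\label{e:stopping}
\mu=\sum_{w\in\mathcal W}\eta_w(\phi_w)_*\mu,\qquad \frac{r}{CMs}\le a_w\le\frac r{Ms}\quad(w\in\mathcal W),
\end{equation}
where the lower bound comes from \eqref{e:distortion} and the minimality of $w$.

Take $w\in\mathcal W$, a unit vector $e$, and $f=f_0*G_r$ with $|f_0|\le1$. Thus $|f|\le1$, $|\nabla f|\le1/r$ and $\|D^2f\|\le C/r^2$. We estimate the integral of $\Xi=r\,(\partial_ef)\circ\phi_w$ against $\mu$.

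We first replace $\mu$ by $m_s=\mu*G_s$. The function $\Xi$ is bounded by $1$, and its Lipschitz constant on $U$ is at most $Ca_w/r\le C/(Ms)$. Since $\W_1(\mu,m_s)\le Cs$,
\begin{equation}\label{e:step1}
\Big|\int\Xi\dd\mu-\int\zeta\,\Xi\,m_s\dd x\Big|\le C\Big(s+\frac1M\Big).
\end{equation}

Next, the chain rule gives
\[\zeta\,\Xi=Ms\,\beta\cdot\nabla(f\circ\phi_w),\qquad\text{where }\beta=\frac r{Ms}\,\zeta\,(D\phi_w)^{-1}e .\]
By \eqref{e:distortion} and \eqref{e:stopping}, the $\alpha$-H\"older norm of $\beta$ is at most $C$. Mollifying $\beta$ at scale $\ell$ gives a smooth field $\tilde\beta$ with compact support in $U$, such that $|\beta-\tilde\beta|\le C\ell^\alpha$, $|\tilde\beta|\le C$ and $\|D\tilde\beta\|\le C/\ell$. On $U$ we have $Ms|\nabla(f\circ\phi_w)|\le1$. Replacing $\beta$ by $\tilde\beta$ and integrating by parts, we obtain
\begin{equation}\label{e:step2}
\Big|\int\zeta\,\Xi\,m_s\dd x\Big|\le C\ell^\alpha+Ms\,\|\operatorname{div}(\tilde\beta\,m_s)\|_1\le C\ell^\alpha+CM\Big(\frac s\ell+\Delta(s)\Big).
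\end{equation}

Finally, $r\|\partial_e(\mu*G_r)\|_1$ is the supremum of $|\int r\,\partial_ef\dd\mu|$ over all $f_0$ as above. We average \eqref{e:step1} and \eqref{e:step2} with the weights $\eta_w$ and sum over the coordinate vectors $e$. This gives
\[\limsup_{r\to0}\Delta(r)\le C\Big(s+\frac1M+\ell^\alpha+\frac{Ms}\ell+M\Delta(s)\Big).\]
Let $s\to0$ along a sequence on which $\Delta(s)\to0$, then let $\ell\to0$ and $M\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th:drop}}

We begin with (i). If $\mu$ is flat, the condition of Theorem \ref{th:family}(ii) is automatic. If $\omega_0$ is a function of $X$, then so is $X_1=(\phi_{\omega_0}|_U)^{-1}(X)$, and by induction so is the whole sequence $\omega$. Then $V=v(X)$ for every perturbation, and the condition holds again.

Conversely, assume that all perturbations are differentiable and that $\mu$ is not flat. By Lemma \ref{l:01}, there is a measurable field of unit vectors $e(x)$ orthogonal to $F_\mu(x)$ almost everywhere.

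Observe that $\mu$ has no atom. Otherwise, by stationarity and injectivity, the finite set $E$ of atoms of maximal mass would satisfy $E\subset\phi_i(E)$ for every $i$. It would then consist of a single point, fixed by all the $\phi_i$. Now $X_n=X$ with $n\ge1$ forces $X$ to be one of the countably many fixed points of the maps $\phi_w$. So, almost surely, $X_n\ne X$ for all $n\ge1$.

Given $j\in I$ and $g\in C_c^\infty(\R^d;\R^d)$, replace $\phi_j$ by $(\Id+tg)\circ\phi_j$ and keep the other maps unchanged. For small $t$ this is a perturbation, and by \eqref{e:V} its velocity is
\[V_{j,g}=\sum_{n\ge0}\one_{\{\omega_n=j\}}\,A_n\,g(X_n).\]
Here $\|A_n\|$ decays geometrically, uniformly in $\omega$. By Theorem \ref{th:family}(ii), $e(X)\cdot V_{j,g}$ is a function of $X$.

Let $\omega,\omega'$ be two copies of the random sequence, coding the same point $x$ and conditionally independent given that point. Almost surely,
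\[e(x)\cdot V_{j,g}(\omega)=e(x)\cdot V_{j,g}(\omega')\]
for all $j$ and all $g$ in a countable subset of $C_c^\infty$ that is dense for the uniform norm. By continuity this equality then holds for all $g$. Let $g$ converge boundedly and pointwise to $e(x)\one_{\{x\}}$. Only the terms with $n=0$ survive, and we get $\one_{\{\omega_0=j\}}=\one_{\{\omega'_0=j\}}$. So $\omega_0=\omega_0'$ almost surely, which means that $\omega_0$ is a function of $X$. This proves (i).

For a conformal IFS, flatness means $\dim\mu=d$ by Proposition \ref{p:flat}. By \eqref{e:FH}, $\omega_0$ is a function of $X$ exactly when $\dim\mu=H(\eta)/\chi$. Hence (ii) follows from (i).

If moreover $d=1$, Lemma \ref{l:01} and Proposition \ref{p:flat} show that $F_\mu=\R$ almost everywhere when $\dim\mu=1$, and that $F_\mu=\{0\}$ almost everywhere otherwise. Point (iii) is then a restatement of Theorem \ref{th:family}(ii). \qed

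\section{Application to Bernoulli convolutions}\label{s:Bernoulli}

The maps $\phi_0^t,\phi_1^t$ form a smooth family of any exponent near each $\lambda\in(0,1)$, and the system $\Phi^\lambda$ is conformal, with $U=(-1,2)$. We fix $\lambda$, and write $\mu=\mu_\lambda$ and $P(z)=\sum_{n\ge0}\omega_nz^n$. Then
\begin{equation}\label{e:BXV}
X=(1-\lambda)P(\lambda),\qquad V=(1-\lambda)P'(\lambda)-P(\lambda),\qquad V=\lambda\,V\circ S+X_1-\omega_0 .
\end{equation}
In particular $|V|\le1/(1-\lambda)$.

\subsection{Differentiability}

In view of Theorem \ref{th:drop}(iii), we must show that $V$ is not a function of $X$ when $\lambda>\frac12$. We use the absence of double zeros for suitable power series. This idea, and the device of discarding every third digit, come from Solomyak \cite{Sol} and Peres and Solomyak \cite{PS}. We include the short computation that we need.

\begin{lemm}\label{l:double}
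Suppose that either $N=\N$ and $0<\theta\le0.63$, or $N=\{n\in\N:n\not\equiv2\bmod3\}$ and $0<\theta\le0.71$. Then no non-zero series $\sum_{n\in N}b_nz^n$ with $b_n\in\{-1,0,1\}$ has a multiple zero at $\theta$.
\end{lemm}

\begin{proof}
After division by its first non-zero term, the series becomes $f(z)=1+\sum_{n\in N'}c_nz^n$ with $|c_n|\le1$. Here $N'$ is the set of all positive integers in the first case. In the second case, it is the set of positive integers not congruent to $2$, or the set of those not congruent to $1$, modulo $3$. We have
\[4f(\theta)-\theta f'(\theta)\ge4-\sum_{n\in N'}|n-4|\,\theta^n .\]
The sum increases with $\theta$. For the three sets $N'$, in order, it is
\begin{align*}
3\theta+2\theta^2+\theta^3+\frac{\theta^5}{(1-\theta)^2}&<3.7&&\text{at }\theta=0.63,\\
3\theta+\theta^3+\frac{\theta^6(2+\theta^3)+3\theta^7}{(1-\theta^3)^2}&<3.9&&\text{at }\theta=0.71,\\
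2\theta^2+\theta^3+\frac{\theta^5(1+2\theta^3)+\theta^6(2+\theta^3)}{(1-\theta^3)^2}&<2.9&&\text{at }\theta=0.71.
\end{align*}
So $f(\theta)$ and $f'(\theta)$ cannot both vanish.
\end{proof}

\begin{lemm}\label{l:spread}
For every $\lambda\in(\frac12,1)$, the velocity $V$ is not a function of $X$.
\end{lemm}

\begin{proof}
Suppose that it is. By \eqref{e:BXV}, $P'(\lambda)$ is then a function of $P(\lambda)$. Choose a power $k$ of $2$ such that $\theta=\lambda^k\in(\frac12,2^{-1/2}]$. Take $N=\N$ if $\theta\le0.63$, and $N=\{n:n\not\equiv2\bmod3\}$ otherwise. Write
\[P(z)=Q(z^k)+R(z),\qquad Q(z)=\sum_{n\in N}\omega_{kn}z^n .\]
The random series $Q$ and $R$ are independent. Fixing a typical $R$, we see from Fubini's theorem that $Q'(\theta)$ is a function of $Q(\theta)$.

Thus, within a Borel set of digit sequences of full measure, two series $Q$ with the same value at $\theta$ also have the same derivative there. By Lemma \ref{l:double}, they are equal. So the digits of $Q$ are a function of $Q(\theta)$.

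The law of $Q(\theta)$ is the stationary measure, with equal weights, of the two maps $x\mapsto\theta x+a$ in the first case, and of the four maps $x\mapsto\theta^3x+a+b\theta$ in the second, where $a,b\in\{0,1\}$. In formula \eqref{e:FH} for this system, the conditional entropy vanishes. The dimension is therefore $\log2/\log\theta^{-1}$ in the first case and $\log4/\log\theta^{-3}$ in the second. The former exceeds $1$ because $\theta>\frac12$, and the latter exceeds $1$ because $0.63^3>\frac14$. This is impossible for a measure on the line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Bernoulli}\textup{(i)}]
If $\lambda\le\frac12$, the coding $\omega\mapsto X$ is injective outside a countable set, so $V$ is a function of $X$. If $\lambda>\frac12$, it is not, by Lemma \ref{l:spread}. Theorem \ref{th:drop}(iii) gives the result in both cases.
\end{proof}

\subsection{The response density}

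\begin{proof}[Proof of Theorem \ref{th:Bernoulli}\textup{(ii)} and \textup{(iii)}]
Assume (a), and let $g$ be the density of $\mu$. For $1$-Lipschitz $f$ and a bounded random variable $Y$, put
\[\Theta_\eps(f,Y)=\eps^{-1}\E\big[f(X+\eps Y)-f(X)\big]-\E\big[Yf'(X)\big].\]
Suppose that $Y$ takes finitely many values $y_j$, and let $g_j$ be the density of the measure $\mathbb P(X\in\cdot\,,Y=y_j)$. Then
\[\Theta_\eps(f,Y)=\sum_jy_j\int_0^1\!\!\int f'(x)\big(g_j(x-s\eps y_j)-g_j(x)\big)\dd x\dd s,\]
which tends to $0$ uniformly in $f$. Since $|\Theta_\eps(f,V)-\Theta_\eps(f,Y)|\le2\E|V-Y|$, the same holds for $\Theta_\eps(f,V)$. Together with Lemma \ref{l:pathwise}, this proves \eqref{e:density} with $w_\lambda=vg$, uniformly over $1$-Lipschitz $f$. So (b) and (c) hold. Moreover $|w_\lambda|\le g/(1-\lambda)$, so $g\in L^p$ implies $w_\lambda\in L^p$.

Assume (c). For Lipschitz $f$ we have $\int f\dd\mu_t=f(1)-\int_0^1f'(x)\mu_t([0,x])\dd x$, and every function in $L^\infty([0,1])$ is such an $f'$. So the functions
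\[x\longmapsto n\big(\mu_\lambda([0,x])-\mu_{\lambda+1/n}([0,x])\big)\]
form a weakly Cauchy sequence in $L^1([0,1])$. This space is weakly sequentially complete, and the weak limit satisfies \eqref{e:density}. Hence (b) holds.

Finally, assume (b) with $w_\lambda\in L^p$ for some $p\in[1,\infty]$, and extend $w_\lambda$ by zero. We show that $\mu$ has a density in $L^p$, which completes the proof. Let $\sigma=v\mu$. By Theorem \ref{th:family}(i), the compactly supported measure $\sigma-w_\lambda\dd x$ has zero distributional derivative. Therefore $\sigma=w_\lambda\dd x$. The last identity in \eqref{e:BXV} gives
\[\sigma=\frac12\sum_{i\in\{0,1\}}(\phi_i)_*\big(\lambda\sigma+(x-i)\mu\big).\]
On $[0,1-\lambda)$ only the term $i=0$ contributes, so that $(\phi_0)_*(x\mu)=2\sigma-\lambda(\phi_0)_*\sigma$ there. It follows that $x\mu$ has a density in $L^p$ on $[0,1-\lambda]$.

Choose $n$ with $\lambda^n\le1-\lambda$, and let $\psi$ be $\phi_1$ followed by $n$ iterations of $\phi_0$. The measure $\psi_*\mu$ is carried by $[\lambda^n(1-\lambda),\lambda^n]$, and it is at most $2^{n+1}\mu$ by stationarity. It therefore has a density in $L^p$. Since $\psi$ is affine and invertible, so does $\mu$.
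\end{proof}

For Bernoulli convolutions, a dimension drop is thus detected by varying the contraction ratio alone. The perturbations used for Theorem \ref{th:drop} are non-linear, and we do not know whether this is ever necessary.

\begin{prob}
Suppose that a self-similar measure on the line has a dimension drop. Does it always admit a non-differentiable perturbation made of similarities?
\end{prob}

\begin{thebibliography}{CFMZ26}

\bibitem[AB26]{AB} J.~F. Alves and W. Bahsoun, \emph{Linear response for skew-product maps with contracting fibres}, arXiv:2602.02317, 2026.

\bibitem[AGS08]{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem[AM16]{AM} G. Alberti and A. Marchese, \emph{On the differentiability of Lipschitz functions with respect to measures in the Euclidean space}, Geom. Funct. Anal. \textbf{26} (2016), 1--66.

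\bibitem[Aus25]{Aus1} A. Aussedat, \emph{Locality of centred tangent cones in the Wasserstein space}, arXiv:2508.10837, 2025.

\bibitem[Aus26]{Aus2} A. Aussedat, \emph{Characterization of measures on the real line that are critically unstable under small shifts}, arXiv:2603.00775, 2026.

\bibitem[CD60]{CD} G. Choquet and J. Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris \textbf{250} (1960), 799--801.

\bibitem[CFMZ26]{CFMZ} G. Cheng, X. Fang, X. Ma and H. Zhang, \emph{Strict Hausdorff-dimension drop for quartic Salem Bernoulli convolutions}, arXiv:2610.12072, 2026.

\bibitem[FH09]{FH} D.-J. Feng and H. Hu, \emph{Dimension theory of iterated function systems}, Comm. Pure Appl. Math. \textbf{62} (2009), 1435--1500.

\bibitem[FLR02]{FLR} A.-H. Fan, K.-S. Lau and H. Rao, \emph{Relationships between different dimensions of a measure}, Monatsh. Math. \textbf{135} (2002), 191--201.

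\bibitem[Fu26a]{Fu1} J. Fu, \emph{Linear response for Bernoulli convolutions}, arXiv:2604.20883, 2026.

\bibitem[Fu26b]{Fu2} J. Fu, \emph{Linear response for contracting on average iterated function systems}, arXiv:2604.13111, 2026.

\bibitem[Gar63]{Gar} A.~M. Garsia, \emph{Entropy and singularity of infinite convolutions}, Pacific J. Math. \textbf{13} (1963), 1159--1169.

\bibitem[GS07]{GS} A. Guionnet and D. Shlyakhtenko, \emph{On classical analogues of free entropy dimension}, J. Funct. Anal. \textbf{251} (2007), 738--771.

\bibitem[Hoc14]{Hoc} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. (2) \textbf{180} (2014), 773--822.

\bibitem[Kit21]{Kit} S. Kittle, \emph{Absolute continuity of self similar measures}, arXiv:2103.12684, 2021.

\bibitem[KK26]{KK} S. Kittle and C. Kogler, \emph{The exact overlaps conjecture for self-similar measures on the real line}, arXiv:2610.10511, 2026.

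\bibitem[Klo22]{Klo} B.~R. Kloeckner, \emph{Optimal transportation and stationary measures for iterated function systems}, Math. Proc. Cambridge Philos. Soc. \textbf{173} (2022), 163--187; arXiv:1909.01655.

\bibitem[Ope26]{OAI} OpenAI, \emph{The entropy-rate dimension formula for self-similar measures on the line}, preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[PS96]{PS} Y. Peres and B. Solomyak, \emph{Absolute continuity of Bernoulli convolutions, a simple proof}, Math. Res. Lett. \textbf{3} (1996), 231--239.

\bibitem[Shm19]{Shm} P. Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. (2) \textbf{189} (2019), 319--391.

\bibitem[Sol95]{Sol} B. Solomyak, \emph{On the random series $\sum\pm\lambda^n$ (an Erd\H{o}s problem)}, Ann. of Math. (2) \textbf{142} (1995), 611--625.

\bibitem[Var18]{VarS} P.~P. Varj\'u, \emph{Recent progress on Bernoulli convolutions}, European Congress of Mathematics, Eur. Math. Soc., 2018, pp.~847--867.

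\bibitem[Var19]{Var} P.~P. Varj\'u, \emph{On the dimension of Bernoulli convolutions for all transcendental parameters}, Ann. of Math. (2) \textbf{189} (2019), 1001--1011.

\bibitem[You82]{You} L.-S. Young, \emph{Dimension, entropy and Lyapunov exponents}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 109--124.

\end{thebibliography}

\end{document}
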